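# On Bare Graphs and Lush Trees: Searching Depth-First for Many Leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many leaves a Depth-First Search (DFS) tree of a graph can have. Deciding whether $k$ leaves are possible is W[1]-hard for DFS [Bergougnoux et al., 2025] and for Lexicographic DFS (LDFS) [Beisegel et al., 2026]. It was open whether either problem can be solved in polynomial time for fixed $k$. We settle both questions. For DFS, the problem is W[1]-complete and, in particular, in XP. For LDFS, it is NP-complete for every fixed $k\ge 2$.

The algorithm rests on a structure theorem. In 1968, Chartrand and Kronk determined the graphs whose DFS trees all have one leaf. We describe the graphs whose DFS trees all have boundedly many leaves. Up to a bounded set of vertices, they consist of boundedly many paths, graphs of bounded independence number, and almost balanced bipartite graphs without large balanced independent sets.

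## 1 Introduction

A run of Depth-First Search (DFS) is free to choose its start vertex and to break ties. These choices can change the search tree drastically, and it is a basic question which shapes the tree can take in a given graph. Here, we ask how many leaves it can have.

Bergougnoux et al. [3] studied the parameterized complexity of this question. With the number of internal vertices as parameter, both minimization and maximization are fixed-parameter tractable (FPT). Asking for at most $k$ leaves is NP-complete for every fixed $k$. For the fourth problem, which asks for at least $k$ leaves, they proved W[1]-hardness.

For arbitrary spanning trees, the corresponding problem has long been understood. A graph without a leafy spanning tree is a subdivision of a small graph [12], and the problem is in FPT [4]. DFS trees behave differently, since large dense graphs may have only bare DFS trees. Chartrand and Kronk [5] showed that all DFS trees of a graph have exactly one leaf if and only if the graph is a cycle, a complete graph, or a balanced complete bipartite graph. Moreover, guessing the leaves does not lead to an algorithm, because it is NP-complete to decide whether even one prescribed vertex can be a leaf [15].

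After treating Breadth-First Search in [1], Beisegel, Köhler, Scheffler, and Strehler [2] carried the W[1]-hardness over to Lexicographic DFS (LDFS), a DFS with a stricter tie-breaking rule [8]. They left open whether there is an XP algorithm for either search. They also raised the question whether tractability is governed by the structure of the trees or by the rule that selects the next vertex.

**Our Contribution.** The problem *Max-Leaf $\mathcal L$-Tree* of a search asks whether a graph $G$ has a search ordering whose last-in tree has at least $k$ leaves. We determine its complexity for DFS and LDFS (see Table 1).

Let $\lambda(G)$ be the largest number of leaves of a DFS tree of $G$. In Section 3, we characterize the graph classes on which $\lambda$ is bounded (Theorem 3.10). The three families of Chartrand and Kronk reappear, in relaxed form, as the only building blocks. The main step shows that deleting $p$ disjoint paths from such a graph leaves at most $p+O(1)$ components, however large $p$ is.

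In Section 4, we use the characterization to show that the problem for DFS is W[1]-complete (Theorem 4.2). We then show that the problem for LDFS is NP-complete already for two leaves (Theorem 4.4). Thus, the tie-breaking rule alone makes the difference between polynomial time and NP-completeness.

| Max-Leaf $\mathcal L$-Tree | DFS | LDFS |
|---|---|---|
| previously known | W[1]-hard [3] | W[1]-hard [2] |
| every fixed $k\ge2$ | **polynomial** | **NP-complete** |
| parameter $k$ | **W[1]-complete** | **para-NP-hard** |

*Table 1. The complexity of finding search trees with at least $k$ leaves. New results are in bold.*

## 2 Preliminaries

Graphs are finite and simple. The input graph $G$ is connected and has $n\ge2$ vertices. We write $\alpha$ for the independence number. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. A *linear forest* is a union of vertex-disjoint paths. Every path has two *ends*, which are located at the same vertex if the path has only one. In a bipartite graph with fixed sides, a *bihole of order $a$* is an independent set with $a$ vertices on each side. A number is *bounded* if it is at most a computable function of $k$.

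The *last-in tree*, or *$\mathcal L$-tree*, of a search ordering is rooted at the first vertex. The parent of any other vertex is its most recently visited earlier neighbor. A *leaf* is a vertex without children, and a *DFS tree* is the $\mathcal L$-tree of a DFS ordering. In a DFS tree, a vertex is a leaf if and only if none of its neighbors is visited later. Two nodes of a rooted tree are *comparable* if one is an ancestor of the other.

**Lemma 2.1** (Tarjan [16]). *A rooted spanning tree of $G$ is a DFS tree if and only if the ends of every edge of $G$ are comparable.*

An unvisited vertex $u$ *beats* an unvisited vertex $v$ if the most recently visited vertex adjacent to exactly one of them exists and is adjacent to $u$. LDFS always visits a vertex that is not beaten. Every LDFS ordering is a DFS ordering [8].

We use Ramsey's theorem freely, in particular in the following form.

**Lemma 2.2.** *For all $b$ and $m$, every sufficiently large family of disjoint vertex sets of size at most $b$ contains*

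1. *$m$ pairwise anticomplete sets, or*
2. *$2m$ sets with representatives $w_1,\dots,w_{2m}$ such that $w_iw_j\in E(G)$ whenever $i\le m<j$.*

*Proof.* Order the family and number the vertices of each set. Color a pair of sets by the two numbers of the ends of an edge between them, or by an extra color if there is no such edge. Take $2m$ sets all of whose pairs have the same color. ∎

We also need the following two theorems.

**Theorem 2.3** (Chvátal and Erdős [7]). *If a graph $K$ is $(\alpha(K)+1)$-connected, then any two distinct vertices of $K$ are joined by a Hamiltonian path.*

**Theorem 2.4** (Chen, Flum, and Grohe [6]). *A parameterized problem is in W[1] if it is decided by a nondeterministic random access machine with the following properties, for some computable function $h$. The number of steps, the register addresses, and the stored numbers are at most $h(k)\,n^{O(1)}$. All nondeterministic steps, each of which guesses one number, are among the last $h(k)$ steps.*

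## 3 Graphs Whose DFS Trees Have Few Leaves

Throughout Sections 3.1 and 3.2, we assume that $\lambda(G)<k$. We set
$$g=k\,3^k,\qquad s=5g,\qquad c=s+k,\qquad t=1000c.$$

### 3.1 Deleting Paths

Deleting one path from $G$ leaves fewer than $k$ components, because DFS can begin along that path. We want a similar statement for any number of paths. We merge the paths one at a time, and since this may close cycles, we allow cycles from the start.

A *ring* is a cycle, a single edge, or a single vertex. A *frame* consists of a set of paths and a set of rings, all pairwise vertex-disjoint. Its *pockets* are the components that remain when all its vertices are deleted from $G$. Its *value* is the number of pockets minus the number of rings. Let $\varphi(p)$ be the largest value of a frame with at most $p$ paths.

**Lemma 3.1.** $\varphi(1)\le\lambda(G)$.

*Proof.* Run a DFS that begins along the path of the frame, if there is one. Whenever it visits the first vertex of a ring, let it continue around that ring.

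Let $u$ be the last visited vertex of a pocket. If $u$ is not a leaf, then it has a child, and this child must be the first visited vertex of a ring. Each ring arises in this way from at most one pocket. Hence, the number of leaves is at least the value of the frame. ∎

The next lemma is the core of our argument. If the value per path is at least three, it lets us remove one path at a cost strictly below the average.

**Lemma 3.2.** *Let $p\ge1$ and $d\ge4$ be integers with $\varphi(p)<dp$. Then $\varphi(p-1)\ge\varphi(p)-(d-2)$.*

*Proof.* Among the frames with at most $p$ paths and value $v=\varphi(p)$, choose one with the fewest rings. We may assume that it has exactly $p$ paths. Any $j\ge1$ rings are together adjacent to more than $j$ pockets, since otherwise we could drop them without lowering the value. By Hall's theorem, we can *assign* to every ring an adjacent pocket of its own. The remaining $v$ pockets are *free*.

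*Retreats.* Let $e$ be an end of a path $Q$ of the frame. The *retreat of $e$* changes $Q$ step by step by moving $e$, and it marks pockets of the original frame as *used*. If $e$ is currently at the vertex $q$, the next step is as follows.

- If $q$ has a neighbor in an unused assigned pocket $C$, extend the path from $q$ through $C$ to the ring of $C$, and then around this ring. The pocket $C$ becomes used.
- Otherwise, delete $q$ from the path. All free pockets adjacent to $q$ become used.

The retreat terminates with the empty path. The retreats of different ends are defined independently, each starting from the original frame.

Consider a *state* of the retreat, that is, the situation after some number of steps. Let $K$ consist of the deleted vertices and of those vertices of used pockets that are not on the current path. A vertex is deleted only if all pockets adjacent to it are used afterwards, and distinct pockets are anticomplete. Therefore,
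$$\text{every pocket that intersects }K\text{ or is adjacent to }K\text{ is used.}\tag{1}$$

To *carry out* the state, replace $Q$ by the current path and drop the rings of the used pockets. By (1), the pockets of the new frame are the unused pockets and the components of $G[K]$. Suppose that $i$ free pockets are used. They are contained in $K$, so the value drops by at most $\max(i-1,0)$.

*Choosing two ends.* Give the two ends of each path the quotas $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, and let $d_e\ge 2$ be the quota of $e$. A state of the retreat of $e$ is *cheap* if fewer than $d_e$ free pockets are used. Carrying it out costs at most $d_e-2$. If the final state of some retreat is cheap, we are done.

Otherwise, for each end $e$, at least $d_e$ free pockets are unused and adjacent to $e$ in some cheap state. The quotas sum to $dp>v$, so two distinct ends $e$ and $f$ share such a pocket.

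Say that a state of $e$ and a state of $f$ *meet* if the positions of $e$ and $f$ are equal, are adjacent, or both have a neighbor in a pocket that is unused in both states. We have just found two cheap states that meet. Choose such a pair with the smallest total number of steps, and let $K_e$ and $K_f$ be the corresponding sets.

**Claim.** *The two states can be carried out together at a cost of at most $d_e+d_f-4$.*

*Proof of the claim.* No pocket is used in both states, since otherwise the states just before its first use would meet. In particular, the two retreats have added disjoint sets of vertices to their paths.

Suppose that $e$ and $f$ belong to the same path $q_1\dots q_h$. On this path, $e$ has deleted a prefix $q_1,\dots,q_{i-1}$ and has been at each of $q_1,\dots,q_i$. Likewise, $f$ has deleted a suffix $q_{j+1},\dots,q_h$ and has been at each of $q_j,\dots,q_h$. If $i\ge j$, then both have been at $q_i$. By minimality, both are there now, and so $i=j$. Thus $i\le j$ always holds, and the two states combine to one path from the position of $e$ to that of $f$.

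In all cases, $K_e$ and $K_f$ are therefore disjoint. Suppose that $x\in K_e$ is adjacent to $y\in K_f$. If $x$ or $y$ lies in a pocket, then this pocket is used in both states by (1), which is impossible. Otherwise, both vertices were deleted, and the states just before their deletion meet. This contradicts minimality. So $K_e$ and $K_f$ are anticomplete, and the two costs add up. ◁

Carry out both states. Then join $e$ and $f$, either directly or through the common unused pocket. This destroys at most one further pocket.

If $e$ and $f$ belong to different paths, these merge into one, and the total cost is at most $d_e+d_f-3\le d-2$. If they belong to the same path, it becomes a ring. This costs one more unit, for a total of at most $d_e+d_f-2=d-2$. In both cases, $p-1$ paths remain. ∎

**Lemma 3.3.** *For all $p\ge0$, we have $\varphi(p)\le 2p+g$.*

*Proof.* Let $p\ge2$ and $\rho=\varphi(p)/p\ge3$. Lemma 3.2 with $d=\lfloor\rho\rfloor+1$ gives $\varphi(p-1)\ge\varphi(p)-\rho+1$, that is,
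$$\frac{\varphi(p-1)}{p-1}\ge\frac{\varphi(p)}{p}+\frac1{p-1}.$$
By iterating and applying Lemma 3.1, we get $k>\varphi(1)\ge\varphi(p)/p+\ln p$ for every $p\ge 1$ with $\varphi(p)\ge3p$. Each such $p$ satisfies $p<3^k$ and $\varphi(p)<kp<g$.

Now let $p$ be the smallest number maximizing $\varphi(p)-2p$. If $p=0$, the maximum is less than $k$. Otherwise, $\varphi(p-1)<\varphi(p)-2$. Lemma 3.2 with $d=4$ then gives $\varphi(p)\ge4p$, and so $\varphi(p)<g$. ∎

We need to replace $2p$ by $p$. This becomes possible if we prove a slightly stronger statement. View a linear forest $F$ in $G$ as a frame without rings. Its *weight* $w(F)$ is the number of its pockets, where pockets that contain a cycle are counted twice.

**Theorem 3.4.** *Every linear forest $F$ in $G$ with $p$ paths satisfies $w(F)\le p+s$.*

*Proof.* Choose $F$ with $w(F)-p$ maximum, then with $p$ minimum, and then with the fewest vertices. An induced path cannot cover a pocket that contains a cycle. Hence, routing an induced path through a pocket lowers the weight by at most one.

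It follows that no pocket is adjacent to ends of two different paths, since we could merge these paths through it. Moreover, every end is adjacent to at least two pockets, since otherwise deleting it from its path would not lower the weight. Say that a path *owns* the pockets adjacent to its ends.

Suppose that a path $Q$ owns exactly two pockets $A$ and $B$. We show that $Q$ can be turned into a ring without reducing the number of pockets. This is clear if $Q$ has one vertex. Otherwise, its two ends are distinct vertices, and both are adjacent to $A$ and to $B$. Deleting them from $Q$ would merge $A$ and $B$ into one pocket with a cycle. By the choice of $F$, this must lower the weight. So one of the two pockets, say $A$, already contains a cycle. We close $Q$ by an induced path through $A$, and part of $A$ survives.

Let $F$ have $h$ pockets, and let $z$ of its paths own exactly two. Then $h\ge3p-z$. Turning these $z$ paths into rings and applying Lemma 3.3 gives $h-z\le2(p-z)+g$. Thus $p\le g$ and $h\le 2p+g$. Hence, $w(F)-p\le2h-p\le5g$. ∎

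### 3.2 Two Forbidden Configurations

A tree with $\ell$ leaves can be partitioned into $\ell$ paths. Thus, any DFS tree yields a spanning linear forest $H$ of $G$ with at most $k$ paths. We fix $H$ and orient its paths. We write $v^+$ and $v^-$ for the successor and the predecessor of $v$, where they exist, and extend this notation to sets. The edges of $G$ outside $H$ are *chords*.

We combine Theorem 3.4 with two classical tools, the successor argument of Chvátal and Erdős [7] and the rotations of Pósa [14].

**Lemma 3.5.** *Let $I$ be an independent set, and let $F$ be a spanning linear forest of $G-I$ with at most $|I|+k$ paths. Let $B$ be a set of ends of $F$, no two on the same path. Then $G[B]$ has no matching with more than $c$ edges, so $B$ becomes independent after deleting at most $2c$ vertices. In particular, this holds for $B=I^+$ and for $B=I^-$.*

*Proof.* Add a matching of $G[B]$ with $m$ edges to $F$. The result is a linear forest with $|I|$ pockets and at most $|I|+k-m$ paths. By Theorem 3.4, $m\le k+s=c$. For the last statement, take $F=H-I$. ∎

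A *brush* consists of distinct vertices $w_1,\dots,w_{2t},z_1,\dots,z_{2t}$ such that

- $w_iw_j\in E(G)$ whenever $i\le t<j$,
- $z_iw_i\in E(G)$ for all $i$, and
- $\{z_1,\dots,z_{2t}\}$ is independent.

All other adjacencies are arbitrary.

**Lemma 3.6.** *The graph $G$ contains no brush.*

*Proof.* Suppose that it does. The indices $i\le t$ form one *half*, and the indices $i>t$ form the other. We will discard indices until the remaining vertices $w_i$ are independent while both halves are still represented. This is a contradiction.

First discard the at most $2k$ indices for which $w_i$ or $z_i$ is an end of $H$. Each pair $\{w_i,z_i\}$ is joined by edges of $H$ to at most four other pairs. Choosing greedily and alternately from the two halves, we keep $99c$ indices in each half such that no edge of $H$ joins two different pairs.

An index has type $+$ if $w_i=z_i^+$, type $-$ if $w_i=z_i^-$, and type $0$ otherwise. In each half, keep $33c$ indices of one type. Let $I$ be the set of the remaining vertices $z_i$. We construct a forest $F$ as in Lemma 3.5, together with an end $b_i$ of $F$ for every remaining index.

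*Case 1: Neither half has type $0$.* Take $F=H-I$ and $b_i=w_i$.

*Case 2: Some half has type $0$.* Reversing the orientation of $H$ if necessary, we may assume that neither half has type $-$. By Lemma 3.5, we can discard at most $2c$ indices, and shrink $I$ accordingly, so that $I^-$ is independent. In $H-I^-$, every remaining $z_i$ is the first vertex of a path.

For each index of type $0$, the edge $w_i^-w_i$ is present in $H-I^-$, because $w_i\notin I\cup I^-$. Delete all these edges, and add the edges $z_iw_i$ for the same indices. The new edges pair up first vertices of distinct paths. So we obtain a spanning linear forest $F$ of $G-I^-$ with as many paths as $H-I^-$.

Set $b_i=w_i^-$. For type $0$, this vertex has lost the edge to its successor. For type $+$, it equals $z_i$ and has lost its predecessor. In neither case is it incident with a new edge, since no edge of $H$ joins different pairs. So $b_i$ is an end of $F$.

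In both cases, at least $31c$ indices remain in each half, and each path of $F$ contains at most two of the $b_i$. Choosing greedily again, we keep $7c$ indices in each half whose vertices $b_i$ lie on distinct paths. By Lemma 3.5, these vertices become independent after we discard at most $2c$ indices. In Case 2, we discard at most $2c$ more to make their successors $w_i$ independent. At least $3c$ indices remain in each half. ∎

**Lemma 3.7.** *There is a bounded number $r$ such that $G$ has no $r$ pairwise anticomplete chords.*

*Proof.* Suppose that there are sufficiently many pairwise anticomplete chords $x_iy_i$. Discard those that contain an end of $H$, and let
$$W_i=\{x_i^-,x_i,x_i^+,y_i^-,y_i,y_i^+\}.$$
Each $W_i$ intersects at most twelve others, so we may assume that these sets are disjoint.

Every vertex of $W_i$ has a neighbor in $\{x_i,y_i\}$. Hence, the second outcome of Lemma 2.2 would give a brush. So we may assume that $W_1,\dots,W_{3c+1}$ are pairwise anticomplete.

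At most $c$ of these indices satisfy $x_i^-y_i^-\notin E(G)$. Indeed, the vertices $x_i^-,y_i^-$ of these indices form an independent set whose successors are matched by the chords, so Lemma 3.5 applies. By symmetry, at most $c$ indices satisfy $x_i^+y_i^+\notin E(G)$. Keep $m=c+1$ indices for which both edges are present. For each of them, the set $C_i=\{x_i^-,x_i,y_i^-,y_i\}$ spans a 4-cycle.

Delete these sets from $H$. If $x_i^+=y_i^-$ or $y_i^+=x_i^-$, then $C_i$ is a subpath of $H$, and its deletion creates at most one extra path. Otherwise, it creates at most two. In this case, $x_i^+$ and $y_i^+$ become first vertices of paths, and we add the edge between them.

We obtain a linear forest with at most $k+m$ paths whose pockets are the sets $C_i$. Its weight is $2m$, so Theorem 3.4 gives $m\le k+s=c$, a contradiction. ∎

### 3.3 The Decomposition

**Definition 3.8.** Let $a\ge 1$. An *$a$-decomposition* of $G$ is a set $X$ of at most $a$ vertices such that $G-X$ has at most $a$ components, each of which is

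1. a path,
2. a graph with independence number at most $a$, or
3. a bipartite graph that has no bihole of order $a$ and whose sides differ in size by at most $a$.

The bounds on the number of components and on the sides are easy to obtain. If $H$ is a spanning linear forest with at most $k$ paths and $X$ is any vertex set, then $H-X$ has at most $|X|+k$ paths. Therefore,
$$\begin{gathered}G-X\text{ has at most }|X|+k\text{ components, and the sides of}\\ \text{each bipartite component differ in size by at most }|X|+k.\end{gathered}\tag{2}$$

We construct the decomposition in an algorithmic form, which we need in Section 4.

**Lemma 3.9.** *There are a computable function $a=a(k)$ and an FPT algorithm that, given $G$ and $k$, either correctly reports that $\lambda(G)\ge k$, or finds a spanning linear forest with at most $k$ paths and a partition of $V(G)$ into possibly empty sets $X,L,Y,U_1,\dots,U_q$ such that*

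- *$|X|+k\le a$ and $q\le a$,*
- *the sets $L,Y,U_1,\dots,U_q$ are pairwise anticomplete, and*
- *$G[L]$ is a linear forest, and each $G[U_j]$ is bipartite with given sides.*

*Moreover, if $\lambda(G)<k$, then*
$$\alpha(G[Y])\le a\ \text{ and no }G[U_j]\text{ has a bihole of order }a.\tag{$*$}$$

*Proof.* We describe the construction under the assumption that $\lambda(G)<k$ and discuss the algorithm at the end. Let $Y$ be the union of a maximal family of disjoint cliques of size four. Then $G-Y$ is $K_4$-free.

**Claim 1.** *The number $\alpha(G[Y])$ is bounded, and so is the size of every matching between $Y$ and $V(G)\setminus Y$.*

*Proof of the claim.* Let $z_1,z_2,\dots$ form a large independent set in $Y$. These vertices lie in distinct cliques of the family. The other three vertices in the clique of $z_i$ form a triangle, which contains a chord. Apply Lemma 2.2 to these chords. The first outcome contradicts Lemma 3.7. The second gives a brush together with the vertices $z_i$.

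Now consider a large matching between $Y$ and $V(G)\setminus Y$. By Ramsey's theorem, it has $2t$ edges whose ends in $Y$ form a clique and whose other ends are independent. These edges form a brush. ◁

Put the vertices of a maximal matching between $Y$ and $V(G)\setminus Y$ into $X$. This separates $Y\setminus X$ from the rest of the graph. Next, we split off the bipartite parts.

**Claim 2.** *Let $G'$ be an induced subgraph of $G-Y$ with a matching of chords that is sufficiently large in terms of $k$. Then there are a set $X'$ of bounded size and a union $U$ of components of $G'-X'$ such that $G[U]$ is bipartite, contains a chord, and has only biholes of bounded order.*

*Proof of the claim.* By Lemmas 2.2 and 3.7, $G'$ has a large complete bipartite subgraph. Since $G'$ is $K_4$-free, it also has a large induced one, with sides $A^*$ and $B^*$. Choose $A\subseteq A^*$ and $B\subseteq B^*$ of size $2t$.

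Among the vertices of $G'-(A\cup B)$, let $V_1$ contain those with at least $t$ neighbors in $B$, and let $V_2$ contain those with at least $t$ neighbors in $A$. Call two vertices *alike* if they have the same neighbors in $A\cup B$. There are at most $2^{4t}$ classes of alike vertices. Hence, every sufficiently large vertex set of $G'$ contains $2t$ independent vertices that are alike. We make two observations.

(a) *No independent set consists of $t$ alike vertices of $V_1$ and $t$ further alike vertices of $V_2$.* The former have $t$ common neighbors in $B$, and the latter have $t$ common neighbors in $A$. Together, these vertices would form a brush.

(b) *The edges $uz$ of $G'-(A\cup B)$ with $u\in V_1$ and $z\notin V_2$ contain only matchings of bounded size.* Otherwise, there are $t$ disjoint such edges $u_iz_i$ for which the $u_i$ are alike and the $z_i$ are alike and independent. Let $B'\subseteq B$ consist of $t$ common neighbors of the $u_i$. Let $A'\subseteq A$ consist of $t$ vertices adjacent to no $z_i$. The $u_i$ are completely joined to $B'$, and $\{u_1,\dots,u_t\}\cup B'$ is matched to the independent set $\{z_1,\dots,z_t\}\cup A'$. This is a brush.

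By symmetry, (b) also holds with $V_1$ and $V_2$ exchanged. By (a), the size of $V_1\cap V_2$ is bounded. Let $X'$ consist of $A\cup B\cup(V_1\cap V_2)$ and the vertices of a maximal matching for each of the two versions of (b). Let $U=(V_1\cup V_2)\setminus X'$.

Every edge of $G'-X'$ with one end in $V_1$ has its other end in $V_2$, and vice versa. Thus, $U$ is a union of components, and $G[U]$ is bipartite with sides $V_1\setminus X'$ and $V_2\setminus X'$. By (a), its biholes have bounded order.

The bound on $|X'|$ does not depend on the sizes of $A^*$ and $B^*$. So we may assume that both sets have two vertices outside $X'$. These four vertices lie in $U$ and span a cycle, which contains a chord. ◁

Start with $G'=G-Y-X$ and compute a maximal matching of chords in $G'$. If it is large enough for Claim 2, add $X'$ to $X$, record $U$ as the next set $U_j$, remove both sets from $G'$, and repeat. The sets $U_j$ are pairwise anticomplete, and each contains a chord. By Lemma 3.7, there are fewer than $r$ of them.

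When the matching is too small, add its vertices to $X$. The set $L$ of the remaining vertices of $G'$ spans no chord, so $G[L]$ is a linear forest. Finally, replace $Y$ by $Y\setminus X$, and choose $a$ large enough for all the bounds obtained.

The algorithm first computes a DFS tree. If it has at least $k$ leaves, we report this, and otherwise we obtain $H$. The sets $A^*$ and $B^*$ are found by brute force among the ends of a bounded number of chords. All other steps take polynomial time. If a search fails or a computed quantity exceeds its bound, the assumption $\lambda(G)<k$ is false, and we report this. Otherwise, the three listed properties hold by construction. The algorithm does not test $(*)$. ∎

**Theorem 3.10.** *If $\lambda(G)<k$, then $G$ has an $a(k)$-decomposition. Conversely, if $G$ has an $a$-decomposition, then $\lambda(G)\le2^{5a^2}$. Hence, $\lambda$ is bounded on a class of connected graphs if and only if, for some $a$, all its members have an $a$-decomposition.*

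*Proof.* The first statement follows from Lemma 3.9 and (2).

For the converse, let $X$ be an $a$-decomposition, and let $P$ be a path of $G$. Then $P-X$ consists of at most $a+1$ paths. We show that $K-V(P)$ has at most $4a$ components for every component $K$ of $G-X$. This is clear for the first two kinds of components.

For the third kind, the sides of $K-V(P)$ differ in size by at most $2a+1$. Suppose that there are more than $4a$ components. Then both sides have at least $a$ vertices, and more than $2a$ components intersect the same side. Choose $a$ vertices on the other side. At least $a$ of these components avoid them, which gives a bihole of order $a$.

Thus, $G-V(P)$ has at most $4a^2+a\le5a^2$ components. Now take a DFS tree with $\ell$ leaves. Let $P$ descend from the root to a leaf, always moving to a child whose subtree has the most leaves. At a vertex with $d$ children, the number of leaves in the current subtree shrinks by a factor of at most $d\le2^{d-1}$, and $d-1$ subtrees are left behind. By Lemma 2.1, these subtrees are distinct components of $G-V(P)$. Hence, $\log_2\ell\le5a^2$. ∎

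## 4 Number of Leaves as Parameter

### 4.1 DFS Trees

We first need a bipartite counterpart of Theorem 2.3. McDiarmid and Yolov [13, Theorem 6.10] prove a statement of this kind for Hamiltonian cycles, with a linear degree bound. We include a short proof of the version that we use.

Two distinct vertices $u,v$ of a bipartite graph with sides $V_1,V_2$ are *suitable* if
$$|V_1|-|V_2|=|\{u,v\}\cap V_1|-1.$$
This condition is necessary for a Hamiltonian $u$–$v$ path.

**Lemma 4.1.** *Let $B$ be a bipartite graph with minimum degree at least $4a^2+2$ and no bihole of order $a$. Then any two suitable vertices are joined by a Hamiltonian path.*

*Proof.* In this proof, rings are oriented and have at least two vertices, and $v^+$ denotes the successor of $v$ on its ring.

Consider disjoint rings and two vertices $x,y$ outside them. Suppose that $x$ and $y$ lie on opposite sides and that each has at least $a$ neighbors on the rings. Since there is no bihole of order $a$, there are such neighbors $p$ of $x$ and $q$ of $y$ with $p^+q^+\in E(B)$.

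- If $p$ and $q$ lie on different rings, go from $x$ to $p$, backwards to $p^+$, then to $q^+$, forwards to $q$, and on to $y$.
- If they lie on the same ring, go from $x$ to $p$, backwards to $q^+$, then to $p^+$, forwards to $q$, and on to $y$.

Either way, we get an $x$–$y$ path whose inner vertices are exactly those of one or two rings. We call it a *detour*.

Let $u,v$ be suitable. If they lie on the same side, we begin the path with an edge $uu'$, delete $u$, and let $u'$ take its role. Now delete both terminals. The remaining graph $B'$ has sides of equal size and minimum degree at least $4a^2$. It suffices to find a Hamiltonian cycle of $B'$, since a detour through it completes the path.

The graph $B'$ has a perfect matching. Indeed, let a subset $S$ of one side violate Hall's condition, and let $S'$ be the set of vertices on the other side with no neighbor in $S$. Then $|S|>|N(S)|$ and $|S'|>|N(S')|$. So both sets have more than $a$ vertices, which gives a bihole of order $a$.

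Hence, $B'$ can be partitioned into rings. Take a partition with the fewest rings, suppose that there are at least two, and let $Z$ be a shortest one. Call a vertex of $Z$ *poor* if it has fewer than $a$ neighbors outside $Z$.

If there is a poor vertex, then $Z$, and hence also $B'-V(Z)$, has more than $3a^2$ vertices on each side. Any $a$ poor vertices on one side would then be part of a bihole of order $a$, so fewer than $2a$ vertices are poor. In any case, $Z$ has an edge $xy$ without a poor end. A detour from $x$ to $y$ through the other rings reduces the number of rings, a contradiction. ∎

**Theorem 4.2.** *Max-Leaf $\mathcal L$-Tree of DFS is W[1]-complete when parameterized by $k$. In particular, it can be solved in polynomial time for every fixed $k$.*

*Proof.* Hardness was shown in [3]. We give a program as in Theorem 2.4. Trying all of its guesses yields the XP algorithm.

Apply Lemma 3.9, and accept if it reports that $\lambda(G)\ge k$. Otherwise, we have the partition, and (2) holds. If $(*)$ fails, then $\lambda(G)\ge k$. If $(*)$ holds, then $\lambda(G)\le\ell:=2^{5a^2}$ by Theorem 3.10.

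**Making the dense parts highly connected.** This step follows the approach of Fomin et al. [11] to Hamiltonicity in graphs of bounded independence number. We will enlarge $X$. For its current size, let
$$N=2|X|+2\ell+1\qquad\text{and}\qquad\kappa=4aN+4a^2+2.$$
A *block* is a component of $G-X$ contained in one of the sets $Y,U_1,\dots,U_q$. While some block $K$ is not $\kappa$-connected, we do the following. If $K$ has at most $\kappa$ vertices, we *absorb* it by adding it to $X$. Otherwise, we *split* it by adding to $X$ a separator of $K$ with fewer than $\kappa$ vertices.

Suppose that we are about to perform the $(2a+1)$-th split inside one of the sets $Y,U_1,\dots,U_q$. Its current and absorbed blocks are pairwise anticomplete, and there are at least $2a$ of them besides the block $K$ to be split. In $Y$, this violates $(*)$. In $U_j$, these other blocks contain $a$ vertices of one side, and by (2), $K$ has at least $a$ vertices on each side. Again, $(*)$ is violated. So we may accept in this situation.

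Otherwise, the number of splits is bounded. By (2), each run of consecutive absorptions has length at most $|X|+k$, measured at its start. Thus, the procedure ends with $|X|$ bounded and every block $\kappa$-connected. Theorem 2.3 and Lemma 4.1 now give the following.

**Claim 1.** *Assume $(*)$. Let $K'$ be obtained from a block by deleting at most $4aN$ vertices, and let $u,v$ be distinct vertices of $K'$. If the block lies in some $U_j$, assume that $u,v$ are suitable in $K'$. Then $K'$ has a Hamiltonian $u$–$v$ path.*

**Short descriptions of DFS trees.** A *layout* is a partition of $V(G)$ into directed paths, called *segments*, together with a rooted tree on the segments such that

- (L1) the last vertex of each segment is adjacent to the first vertex of each of its children, and
- (L2) any two segments joined by an edge of $G$ are comparable.

By Lemma 2.1, linking the segments by the edges in (L1) gives a DFS tree with as many leaves as the layout. A layout is *compact* if

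- it has at most $N$ segments,
- every segment is a single vertex of $X$ or lies in a component of $G-X$, and
- every block contains a designated *main* segment with at least two vertices, and its other segments have at most $4a$ vertices each.

**Claim 2.** *If $(*)$ holds and $\lambda(G)\ge k$, then there is a compact layout with at least $k$ leaves.*

*Proof of the claim.* Take a DFS tree with at least $k$ leaves. It has at most $\ell$ leaves. Cut all edges that lead from a vertex with several children to a child, of which there are at most $2\ell$. Then cut the at most $2|X|$ remaining edges incident with $X$. This gives a layout with the first two properties.

Consider a block $K$. After deleting its one-vertex segments, it is still non-empty and connected. Among its other segments, choose a segment $M$ closest to the root. Then $M$ is an ancestor of all of them. Indeed, if one of them is adjacent to $M$ or to a descendant of $M$, then it is comparable with $M$ by (L2), and so it is a descendant of $M$. The statement follows by connectivity. We make $M$ the main segment.

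Replace every other segment in $K$ by a shortest path between its ends within its own vertex set. This path is induced, so it has at most $4a$ vertices by $(*)$. Move the vertices that were left out into $M$. If $K$ lies in some $U_j$, then equally many vertices of the two sides are moved, because each shortened path keeps its ends. By Claim 1, the enlarged vertex set of $M$ has a Hamiltonian path with the old ends of $M$.

All segments keep their ends, so (L1) is preserved. Vertices only move to ancestors of their old segments. Ancestors of comparable segments are comparable, so (L2) is preserved as well. We treat all blocks in this way. ◁

**Guessing and checking.** The program first stores the following data in tables:

- the adjacency matrix and the sizes of the components of $G-X$ and of their sides,
- the component of every vertex, and its side or its position on a path of $G[L]$,
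- the number of neighbors of every vertex in every block, and
- for every vertex and every subpath of $G[L]$, whether the vertex has a neighbor on the subpath.

It then chooses one of two options nondeterministically. In the first, it guesses $a+1$ vertices of $Y$ or $2a$ vertices of some $U_j$. It accepts if they violate $(*)$.

In the second, it guesses a description of a compact layout with at least $k$ leaves. This consists of the rooted tree, the two ends of every main segment and of every segment in $L$, and all vertices of the other segments. The vertex set of a main segment is the rest of its block.

The program checks that the listed segments are paths and that the segments partition $V(G)$. For the paths of $G[L]$, the stored positions suffice. It checks that the ends of each main segment are distinct vertices of its vertex set and, where applicable, suitable. Finally, it checks (L1) and (L2). Here, a vertex has a neighbor in the main segment of a block $K$ if and only if it has more neighbors in $K$ than in the other segments of $K$. Two segments in $L$ can only be adjacent at their ends. All guesses and checks together take a bounded number of steps.

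If $(*)$ fails, then the instance is a YES-instance, and the first option has an accepting run. If $(*)$ holds, then only the second option can accept. By Claim 1, every accepted description extends to a layout, so $\lambda(G)\ge k$. Conversely, if $\lambda(G)\ge k$, then some description is accepted by Claim 2. ∎

Without dense parts, the problem becomes fixed-parameter tractable.

**Corollary 4.3.** *On graphs without a $K_{d,d}$ subgraph, Max-Leaf $\mathcal L$-Tree of DFS is in FPT when parameterized by $k+d$. In particular, it is in FPT on planar graphs.*

*Proof.* Apply Lemma 3.9. If $\lambda(G)<k$, then $(*)$, (2), and Ramsey's theorem for complete and for complete bipartite graphs bound $|V(G)\setminus L|$ in terms of $k+d$. We accept if this bound is exceeded. Otherwise, the treewidth of $G$ is bounded in terms of $k+d$. By Lemma 2.1, the problem is expressible in monadic second-order logic with edge sets, so Courcelle's theorem [9] applies. ∎

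### 4.2 LDFS Trees

The lower bounds for kernels in [2] use that LDFS has to complete a clique once it has begun one. We use the same effect throughout the ordering, which turns LDFS into a greedy coloring of the complement graph.

**Theorem 4.4.** *Max-Leaf $\mathcal L$-Tree of LDFS is NP-complete for every fixed $k\ge2$.*

*Proof.* Membership in NP is clear. We reduce from Satisfiability. Let $\psi$ be a formula in conjunctive normal form with $m_0\ge1$ clauses. Take $m_0+k+2$ copies of $\psi$ on disjoint sets of variables, and let $m$ be their total number of clauses. Define a graph $R$ as follows.

- For every variable, there are two adjacent *literal vertices*.
- The $m$ *clause vertices* form a clique, and each is adjacent to the literals of its clause.
- A further clique $D$ of size $m-k+2$ forms a component of its own.

Let $G$ be the complement of $R$. It is connected because $R$ is not. Note that $m_0+2<|D|\le m$.

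Cut an LDFS ordering of $G$ greedily, from left to right, into maximal intervals that are independent in $R$. We call them *phases*. A vertex without an $R$-neighbor in the current phase beats every vertex that has one. So a phase ends only when every unvisited vertex has an $R$-neighbor in it.

This has two consequences. First, each of the phases $1,\dots,|D|$ contains exactly one vertex of $D$. Second, every vertex has an $R$-neighbor in each earlier phase. Literal vertices have degree at most $m_0+1$ in $R$, so they all lie in the first $m_0+2$ phases.

First assume that $\psi$ is satisfiable, and fix a satisfying assignment for all copies. Start LDFS with a vertex of $D$, followed by all true literals. This is allowed because these vertices form a clique of $G$. They form a maximal independent set of $R$, so they are the first phase. Continue the search arbitrarily.

We show by induction that each of the phases $1,\dots,|D|$ begins with its vertex of $D$. Suppose that this holds for a phase $j<|D|$. At the end of this phase, the only $R$-neighbor that an unvisited vertex of $D$ has in it is its first vertex. Every other unvisited vertex has an $R$-neighbor later in the phase. So the vertices of $D$ beat all others, and one of them comes next.

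The last vertex of $D$ is therefore preceded by all literal vertices and by at most $|D|-2=m-k$ clause vertices. Hence, the ordering ends with at least $k$ clause vertices. They are pairwise non-adjacent in $G$, so all of them are leaves.

Now assume that $\psi$ is unsatisfiable, and consider any LDFS ordering. It has at least $m$ phases, since each phase contains at most one clause vertex. Suppose that one of the first $m$ phases contains no clause vertex, and let $j$ be the first such phase. Exactly $j-1<m$ clause vertices are visited before it, and each of the others has one of its literals in phase $j$. Thus $j\le m_0+2$, and so some copy of $\psi$ has no clause vertex before phase $j$. The literals in phase $j$ are consistent and satisfy this copy, a contradiction.

So each of the first $m$ phases contains a clause vertex, and there are no further phases. Phase $|D|$ contains both a clause vertex and a vertex of $D$. Every vertex of an earlier phase is adjacent in $G$ to one of these two, so it is not a leaf. Each of the phases $|D|,\dots,m$ is a clique of $G$ and contains at most one leaf. Hence, there are at most $m-|D|+1=k-1$ leaves. ∎

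## 5 Further Research

The exponent of our XP algorithm grows very quickly with $k$. Joining an $n$-vertex graph $G$ completely to a clique of size $n$ gives a graph $G'$ with $\lambda(G')=\alpha(G)$. So the Exponential Time Hypothesis rules out a running time of $f(k)\,n^{o(k)}$ (see [10]). We do not know whether $f(k)\,n^{O(k)}$ can be achieved.

A related question concerns Theorem 3.4. Cycles show that the coefficient of $p$ is optimal, but our additive term is exponential in $k$. Can it be made linear?

Finally, the complexity of Max-Leaf $\mathcal L$-Tree remains open for Generic Search and for Breadth-First Search [2]. Their last-in trees need not satisfy the condition of Lemma 2.1, so they call for a different structure theorem.
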